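\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\R}{\mathbb R}

\begin{document}

\noindent{\Large\bfseries Orthogeodesic identities for arbitrary sets of closed geodesics}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
To any set of closed curves on a hyperbolic surface, and more generally to any weighting of its closed curves, we associate an identity that expresses a boundary length through lengths of closed geodesics and orthogeodesics. Parlier stated such identities for coherent sets of curves. The new ingredient is an explicit term that accounts for overlapping gaps. It is needed even for coherent sets: Parlier's formula is in general an inequality, and we determine when it is an equality. Our family contains a deformation of the McShane identity into the Basmajian identity, and it has a version for closed surfaces.

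\section{Introduction}

Two classical identities cut the boundary of a hyperbolic surface into intervals, called gaps, according to the behavior of the geodesics that leave it at a right angle. Basmajian \cite{Bas} follows such a geodesic until it reaches the boundary again, and obtains a sum over all orthogeodesics. McShane \cite{McS}, and later Mirzakhani \cite{Mir} and Tan, Wong and Zhang \cite{TWZ}, also stop it at its first self-intersection, and obtain a sum over embedded pairs of pants.

Parlier \cite{Par} proposed to choose a set $M$ of closed curves, a \emph{marking}, and to stop the geodesic when it completes a loop that belongs to $M$. He stated an identity for every marking that is \emph{coherent}, meaning that no curve of $M$ is a proper subloop of a curve of $M$. Basmajian, Parlier and Tan \cite{BPT} found another family, governed by the number of turns a geodesic makes around each boundary element. Here we prove an identity for every marking, coherent or not. It also corrects the formula of \cite{Par}, which turns out to fail for some very simple coherent markings.

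Let $X$ be an orientable hyperbolic surface of finite area whose boundary elements are cusps or simple closed geodesics, and fix a boundary element $\beta$. Let $|\beta|$ be its length if it is a geodesic, and put $|\beta|=2$ if it is a cusp. Curves are non-trivial oriented free homotopy classes, and may be non-primitive or parallel to the boundary. The same letter denotes a curve or an orthogeodesic and its length. A curve around a cusp has length $0$, and an end of an orthogeodesic in a cusp is truncated at the horocycle of length $2$. As in \cite{Par}, an orthogeodesic is \emph{unsupportive} if none of its subloops lies in $M$.

A \emph{half-pants} $H$ consists of an oriented orthogeodesic $\eta$ from $\beta$ to itself and a way of closing it up along $\beta$ into a curve $\alpha$. Its gap is an open interval in the universal cover of $\beta$, defined up to deck transformations. We call $H$ and its gap \emph{marked} if $\alpha\in M$, and \emph{maximal} if in addition the gap lies in no other marked gap. Two gaps are \emph{linked} if they meet and neither contains the other. Two maximal gaps are \emph{neighbors} if they are linked and no marked gap contains the closure of their intersection. A maximal gap has at most two neighbors, and all of these notions are topological.

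\begin{theorem}\label{thm:main}
Let $M$ be any set of curves, assumed non-empty if $X$ has no boundary geodesic. Then
$$
|\beta|=\sum_{\eta\ \mathrm{unsupportive}}\phi(\eta)+\sum_{H\ \mathrm{maximal}}\Big(\psi(H)-\frac12\sum_{H'\ \mathrm{neighbor\ of}\ H}\omega(H,H')\Big),
$$
where $\eta$ runs over orthogeodesics leaving from $\beta$. Every bracket is positive.
\end{theorem}

The functions $\phi$ and $\psi$ are those of \cite{Bas,Par}. If $\eta$ ends in a cusp, then $\phi(\eta)=0$. Apart from this,
\begin{align}
\phi&=\log\coth^2\frac\eta2, &\psi&=\log\frac{\cosh\frac\alpha2+\sqrt{\cosh^2\frac\alpha2+\sinh^2\frac\eta2}}{\sinh\frac\alpha2+\sqrt{\cosh^2\frac\alpha2+\sinh^2\frac\eta2}} &&\text{if $\beta$ is a geodesic,}\label{eq:geod}\\
\phi&=2e^{-\eta}, &\psi&=e^{-(\alpha+\eta)/2} &&\text{if $\beta$ is a cusp.}\label{eq:cusp}
\end{align}
The new term $\omega$ is the length of an overlap. For a linked pair, let $\zeta$ be the orthogeodesic that joins the far ends of $\eta$ and $\eta'$. With primes referring to $H'$,
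\begin{equation}\label{eq:omega}
\omega(H,H')=\frac{\psi+\psi'}2-\Big|\,\theta+\varepsilon\,\frac{\phi+\psi}2+\varepsilon'\,\frac{\phi'+\psi'}2\,\Big|,
\end{equation}
where, for a geodesic and for a cusp respectively,
\begin{equation}\label{eq:theta}
\cosh\theta=\frac{\cosh\eta\cosh\eta'+\cosh\zeta}{\sinh\eta\sinh\eta'},\qquad \theta=e^{(\zeta-\eta-\eta')/2}.
\end{equation}
The sign $\varepsilon$ is $-1$ if the gap of $H$ and the foot of $\eta'$ are on the same side of the foot of $\eta$, and $+1$ otherwise. The sign $\varepsilon'$ is defined symmetrically.

A marking is a special case of a \emph{weight}, which is a function $q$ from curves to $[0,1]$. One can think of $q(\alpha)$ as the probability of carrying on after completing the loop $\alpha$. Each half-pants, and each gap, inherits the weight of its curve. We write
\begin{itemize}
\item $Q(\eta)$ for the product of the weights of all subloops of $\eta$,
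\item $Q(H)$ for the product of the weights of the gaps that strictly contain the gap of $H$,
\item $Q(H,H')$ for the product of the weights of the gaps that strictly contain one of two given linked gaps or contain the closure of their intersection.
\end{itemize}
These products are finite and depend only on topological data.

\begin{theorem}\label{thm:weights}
Let $q$ be any weight, assumed not identically $1$ if $X$ has no boundary geodesic. Then
$$
|\beta|=\sum_\eta Q(\eta)\phi(\eta)+\sum_H(1-q(H))\Big(Q(H)\psi(H)-\frac12\sum_{H'}(1-q(H'))\,Q(H,H')\,\omega(H,H')\Big),
$$
where the inner sum is over all gaps linked with a fixed gap of $H$. Every term of the sum over $H$ is non-negative.
\end{theorem}

For constant $q$, an orthogeodesic with $i$ self-intersections has coefficient $q^i$. The resulting family runs from the McShane identity at $q=0$ to the Basmajian identity at $q=1$.

We now compare with \cite[Theorem 1.4]{Par}. Call a half-pants \emph{peripheral} if its closing arc is shorter than $|\beta|$, and \emph{regular} if it is marked and peripheral and its orthogeodesic is unsupportive. That theorem asserts that, for coherent $M$, the quantity
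$$
S(M)=\sum_{\eta\ \mathrm{unsupportive}}\phi(\eta)+\sum_{H\ \mathrm{regular}}\psi(H)
$$
equals $|\beta|$. Coherence does make these gaps disjoint, but they need not fill the boundary.

\begin{theorem}\label{thm:coherent}
Let $M$ be coherent, and non-empty if $X$ has no boundary geodesic.
\begin{enumerate}
\item[(i)] $S(M)\le|\beta|$, with equality if and only if every maximal half-pants is regular. In that case the equation $S(M)=|\beta|$ is Theorem \ref{thm:main}, term by term.
\item[(ii)] On the thrice punctured sphere, let $\alpha$ be a second cusp and $M=\{\alpha^{\pm1},\beta^{\pm1}\}$. Then $S(M)=1$, whereas $|\beta|=2$.
\item[(iii)] For every $X$ and $\beta$, the inequality is strict if $M=\{\beta,\beta^{-1}\}$, and if $M$ is a single primitive simple curve other than $\beta^{\pm1}$.
\end{enumerate}
\end{theorem}

Finally, the surface need not have a boundary. Huang \cite{Hua} divided the angle at a point of a closed surface according to the first loop of each ray, and he too had to subtract parts of gaps. The next result allows an arbitrary marking or weight in that setting. Its index sets depend on the metric and on the point.

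\begin{theorem}\label{thm:closed}
Let $X$ be closed, or have only cusps, and fix a point of $X$. Theorems \ref{thm:main} and \ref{thm:weights} and Equation \eqref{eq:omega} hold with $2\pi$ in place of $|\beta|$, with geodesic loops based at the point in place of half-pants, and with
$$
\phi=0,\qquad \cos\psi=\frac{\cosh\eta-e^{-\alpha}}{\sinh\eta},\qquad \cos\theta=\frac{\cosh\eta\cosh\eta'-\cosh\zeta}{\sinh\eta\sinh\eta'}.
$$
Here $\alpha$ is the free homotopy class of the loop $\eta$, and $\zeta$ is the geodesic loop homotopic to $\eta^{-1}\eta'$.
\end{theorem}

\noindent{\bf Organization.}
Section \ref{sec:prelim} defines the gaps, measures them and examines how they can meet. Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:main}, \ref{thm:weights} and \ref{thm:closed}. Section \ref{sec:final} gives two further identities, one of them for orthogeodesics with at most $k$ self-intersections, and proves Theorem \ref{thm:coherent}.

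\section{Setup, notation and preliminaries}\label{sec:prelim}

The gaps are the ones introduced in \cite{Par}. We describe them on the circle at infinity, as is done for simple curves in \cite{LM,BS}.

\subsection{Curves, orthogeodesics and loops}

Write $X$ as the convex core of $\Hyp/\Gamma$, so that curves are non-trivial conjugacy classes of $\Gamma$. The attracting and repelling fixed points of $g$ are $g^+$ and $g^-$; they coincide if $g$ is parabolic.

A lift $B$ of a boundary element is a geodesic or a parabolic fixed point. Its \emph{block} $J_B\subset\partial\Hyp$ is, respectively, the closed arc that $B$ cuts off from the universal cover of $X$, or the point itself. Blocks are pairwise disjoint. No fixed point is interior to a block, and an element that fixes an endpoint of a block preserves that block.

Fix a lift $\tilde\beta$ of $\beta$, with block $J$ and stabilizer $\langle T\rangle$. Each point of $L=\partial\Hyp\setminus J$ is the end of one geodesic orthogonal to $\tilde\beta$ or, for a cusp, to the lifted horocycle of length $2$. Taking its foot identifies $L$ with $\R$, and $T$ with a translation by $|\beta|$. Orthogeodesics leaving from $\beta$ correspond to $T$-orbits of blocks in $L$. The length of such a block is $\phi(\eta)$: this is Basmajian's projection formula if $\beta$ is a geodesic, and the diameter of a semicircle of height $e^{-\eta}$ if $\beta$ is a cusp.

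An oriented geodesic of $\Hyp$, other than the axis of $g\neq1$, \emph{forms the loop $g$} if it passes through a point $p$ and later through $gp$.

\begin{lemma}\label{lem:loop}
The geodesic from $y$ to $x$ forms the loop $g$ if and only if $y$, $gy$, $x$ are distinct points of one component of $\partial\Hyp\setminus\{g^\pm\}$ and occur in this order in the direction in which $g$ moves that component.
\end{lemma}

\begin{proof}
Normalize so that $gz=\lambda z$ with $\lambda>1$, or $gz=z+1$. A geodesic that crosses the axis, or has exactly one end at a fixed point, is disjoint from its image. Any other geodesic is, after a reflection if necessary, a semicircle on which $g$ increases real parts. It meets its image exactly when the endpoints interlace, and then $p$ comes before $gp$ exactly when it is run from left to right. Together these conditions say that $y<gy<x$.
\end{proof}

\subsection{Half-pants and their gaps}

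Let $G=\Gamma\setminus\langle T\rangle$. An element $g\in G$ determines the orthogeodesic $\eta_g$ from $\tilde\beta$ to $g\tilde\beta$, and its conjugacy class is a curve $\alpha_g$. A half-pants is formally an orbit of the free action of $\langle T\rangle$ on $G$ by conjugation.

The block $J$ contains no fixed point of $g$, so $J,gJ,g^2J,\dots$ move monotonically to $g^+$. The \emph{gap} $I_g\subset L$ is the open interval between $gJ$ and $g^+$, and we refer to $gJ$ as \emph{its block}. Note that $I_{TgT^{-1}}=TI_g$. A change of metric that keeps the same cusps induces an equivariant homeomorphism of $\partial\Hyp$, so it preserves inclusion and linking of gaps.

The elements with block $gJ$ are the $gT^n$. The closing arc of $gT^n$ joins the midpoint of $T^{-n}g^{-1}J$ to that of $gJ$, and the gap lies between these two blocks. Hence at most one gap on each side of a given block is peripheral.

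\begin{lemma}\label{lem:subloops}
A block $J_B\subset L$ is either contained in $I_g$ or disjoint from it. The subloops of the orthogeodesic from $\tilde\beta$ to $B$ correspond bijectively to the $g\in G$ with $J_B\subset I_g$, and the subloop corresponding to $g$ is homotopic to $\alpha_g$.
\end{lemma}

\begin{proof}
For the first claim we need only consider a block that contains an endpoint of $I_g$. Such a block is $gJ$, or $\{g^+\}$, or the arc from $g^-$ to $g^+$ that avoids $J$. None of these meets $I_g$.

Let $\tilde\eta$ be the perpendicular from $\tilde\beta$ to $B$, and extend it to a geodesic $\sigma$ from $y\in J$ to $x\in J_B$. Subloops correspond to the elements $g$ for which $\tilde\eta$ passes through some $p$ and later through $gp$. For such a $g$, the segments $\tilde\eta$ and $g\tilde\eta$ cross, so they are not perpendicular to a common lift. Thus $gJ\ne J,J_B$, and Lemma \ref{lem:loop} gives $x\in I_g$.

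Conversely, if $J_B\subset I_g$, then $\sigma$ forms the loop $g$. The blocks $J$, $gJ$, $J_B$, $gJ_B$ are distinct, so $\sigma$ and $g\sigma$ cannot meet beyond a boundary lift. Their crossing therefore lies on $\tilde\eta\cap g\tilde\eta$.
\end{proof}

Put $\psi(g)=|I_g|$ and, for linked gaps, $\omega(g,h)=|I_g\cap I_h|$.

\begin{lemma}\label{lem:measure}
These lengths are given by \eqref{eq:geod}--\eqref{eq:theta}. For each $\delta>0$, only finitely many half-pants have $\psi>\delta$. In particular, an interval of positive length lies in $I_g$ for only finitely many $g$.
\end{lemma}

\begin{proof}
Suppose that $\beta$ is a geodesic. Normalize so that $g^+=\infty$, $J=[-1,1]$ and $gJ=[m-\rho,m+\rho]$, with $\rho=e^\alpha$ and $m>0$. Then
$$
\cosh\eta=\frac{m^2-1-\rho^2}{2\rho},\qquad \psi=\log\frac{m+\rho+1}{m+\rho-1}.
$$
The first equation gives $m^2=4\rho(\cosh^2\frac\alpha2+\sinh^2\frac\eta2)$, and \eqref{eq:geod} follows.

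Suppose that $\beta$ is a cusp. Normalize so that $Tz=z+2$; length on $L$ is then Euclidean. If $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has positive trace, then $|c|=e^{\eta/2}$ and $cg^++d=e^{\alpha/2}$. Hence $g\infty-g^+=e^{-\alpha/2}/c$, which is \eqref{eq:cusp}.

Linked gaps have different blocks. Let $\theta$ be the distance between the midpoints of these blocks, and let $\zeta$ join $g\tilde\beta$ to $h\tilde\beta$. For a geodesic, \eqref{eq:theta} is the cosine rule in the right-angled hexagon with alternate sides $\eta,\eta',\zeta$ \cite{Bus}. For a cusp it follows from $|g\infty-h\infty|=|c(g^{-1}h)|/|c(g)c(h)|$, where $c(\cdot)$ is the lower left entry. The midpoint of a gap is at distance $(\phi+\psi)/2$ from the midpoint of its block. The overlap of two linked intervals is half the sum of their lengths minus the distance between their midpoints, and this gives \eqref{eq:omega}.

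In both cases $\psi\le2e^{-(\alpha+\eta)/2}$. There are finitely many orthogeodesics of bounded length. For a fixed one, $|\mathrm{tr}(gT^n)|\to\infty$ as $|n|\to\infty$, because $gJ\cap J=\emptyset$. This proves the finiteness.
\end{proof}

\subsection{Gaps that meet head-on}

Two gaps meet \emph{head-on} if they intersect, one has its block on its left, the other has its block on its right, and neither contains the block of the other. This is the kind of intersection that coherence excludes.

\begin{lemma}\label{lem:headon}
If $I_g$ and $I_h$ meet head-on, then one of $\alpha_g,\alpha_h$ is a closed geodesic with a transverse self-intersection that cuts off a proper subloop homotopic to the other.
\end{lemma}

\begin{proof}
Use the upper half-plane with $\infty\in J$, and let $g$ be the element whose block is on the left. The hypothesis gives
$$
g\infty\le h^+<g^+\le h\infty,\qquad h^-\le h^+,\qquad g^+\le g^-.
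$$
On its invariant arc through $\infty$, the element $g$ moves points in the increasing direction, while $h$ moves points of its own arc in the decreasing direction. Since $\Gamma$ has no elliptic elements, $h^{-1}g$ fixes some $y\in\partial\Hyp$, so that $gy=hy$. We locate $y$.

If $y\in(g^-,\infty]$, then $hy\in(h^+,y)$ while $gy\in(y,\infty]\cup(-\infty,g\infty]$, and these sets are disjoint. The case $y\in(-\infty,h^-)$ is symmetric. If $y\in(h^+,g^+)$, then $hy<y<gy$. Each of the points $g^\pm,h^\pm$ is fixed by just one of the two elements. So $y$ lies in $(g^+,g^-)$ or in $(h^-,h^+)$, and by symmetry we may assume the former. Then $g$ is hyperbolic and
$$
hg^+<g^+<gy=hy<hg^-<g^-.
$$
By Lemma \ref{lem:loop}, the oriented axis $A$ of $g$ passes through a point $p$ and later through $hp$, where it crosses $hA$.

For $z\in A$, let $\vartheta(z)$ be the angle at $z$ between the rays to $g^+$ and to $gy$. It increases strictly as $z$ moves towards $g^+$. Let $\vartheta_0$ be the angle at $p$ between the rays to $g^+$ and to $y$. Applying $g$ gives $\vartheta(gp)=\vartheta_0$. Applying $h$ shows that the rays from $hp$ to $hg^+$ and to $gy$ also make the angle $\vartheta_0$. The ray to $g^+$ lies strictly between them, so $\vartheta(hp)<\vartheta_0$.

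Thus $p$, $hp$, $gp$ occur in this order on $A$, and $[p,hp]$ projects to the required subloop.
\end{proof}

\begin{lemma}\label{lem:distinct}
If $I_g=I_h$, then $g=h$.
\end{lemma}

\begin{proof}
If the blocks are on the same side, then $gJ=hJ$ and $g^+=h^+$. So $h^{-1}g$ is a power of $T$ that fixes a point of $L$, and it is trivial. Otherwise the gaps meet head-on, and $g^+$ and $h^+$ are endpoints of blocks. Both curves are then powers of $\beta$ and have no transverse self-intersection, contradicting Lemma \ref{lem:headon}.
\end{proof}

\section{Proof of the identities}\label{sec:proof}

We use two classical facts about finitely generated Fuchsian groups (see \cite{Nic}). If the limit set is not the whole circle, it has Lebesgue measure $0$. If it is the whole circle, the geodesic flow of the quotient is ergodic for the Liouville measure.

\begin{lemma}\label{lem:ae}
If $X$ has a boundary geodesic, almost every $x\in L$ lies in a block. Otherwise, for each curve $\alpha$, almost every $x\in L$ lies in infinitely many gaps $I_g$ with $\alpha_g=\alpha$.
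\end{lemma}

\begin{proof}
The blocks cover the complement of the limit set, which gives the first claim.

In the second case, almost every unit vector has a forward orbit that enters every non-empty open set at arbitrarily late times. This property depends only on the forward endpoint, so for almost every $x$ it holds for all rays ending at $x$. By Lemma \ref{lem:loop}, some geodesic segment on $X$ has a transverse self-intersection in its interior that cuts off a loop homotopic to $\alpha$. All nearby segments do too. A ray ending at $x$ therefore forms loops in the class $\alpha$ at arbitrarily late times. It can form a given loop $g$ only once, since it meets its image under $g$ at most once. For the geodesic from the point $J$ to $x$, Lemma \ref{lem:loop} shows that each of these $g$ is in $G$ and has $x\in I_g$.
\end{proof}

Ordering the loops of a ray by the time at which they close would depend on the metric. We order the gaps instead. Say that $f$ \emph{precedes} $g$ if the left endpoint of $I_f$ is smaller than that of $I_g$, or if these endpoints agree and $I_f$ is longer. By Lemma \ref{lem:distinct} this is a total order on $G$. For $x\in I_g$, put
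$$
E_g(x)=\{f: f\text{ precedes }g,\ x\in I_f\}.
$$
For $g\in G$, and for $I_h$ linked with $I_g$, put
$$
D(g)=\{f:I_f\supsetneq I_g\},\qquad D(g,h)=D(g)\cup D(h)\cup\{f:I_f\supset\overline{I_g\cap I_h}\}.
$$
The gaps in any one of these sets share an interval of positive length, so the sets are finite by Lemma \ref{lem:measure}. Let $\Lambda(g)$ be the set of those $h$ that precede $g$ and whose gap is linked with $I_g$.

\begin{lemma}\label{lem:parts}
For any real function $F$ on finite subsets of $G$, and any $x\in I_g$,
$$
F(E_g(x))=F(D(g))+\sum_{h\in\Lambda(g),\ x\in I_h}\big(F(D(g,h)\cup\{h\})-F(D(g,h))\big).
$$
\end{lemma}

\begin{proof}
Write $I_g=(l,r)$. The elements of $\Lambda(g)$ are those whose gap begins to the left of $l$ and ends in $(l,r)$. Only finitely many of these gaps reach any given point of $(l,r)$. We can therefore list them as $h_1,h_2,\dots$ with right endpoints $r_1\ge r_2\ge\cdots$, putting the longer gap first in case of a tie. We claim that
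\begin{equation}\label{eq:chain}
D(g,h_j)=D(g)\cup\{h_1,\dots,h_{j-1}\}.
\end{equation}

Let $i<j$. If $r_i>r_j$, then $I_{h_i}\supset[l,r_j]$, and if $r_i=r_j$, then $h_i\in D(h_j)$. Conversely, let $f\in D(g,h_j)\setminus D(g)$. Its gap begins to the left of $l$ and ends in $[r_j,r)$, so $f=h_i$ for some $i$. Either $r_i>r_j$, or $r_i=r_j$ and $I_f\supsetneq I_{h_j}$. In both cases $i<j$, which proves \eqref{eq:chain}.

The $h_j$ whose gaps contain $x$ form an initial segment $h_1,\dots,h_n$, and $E_g(x)=D(g)\cup\{h_1,\dots,h_n\}$. By \eqref{eq:chain}, the sum telescopes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Write $q(g)=q(\alpha_g)$ and $Q(E)=\prod_{f\in E}q(f)$. The coefficients $Q(H)$ and $Q(H,H')$ are then $Q(D(g))$ and $Q(D(g,h))$.

Fix $x\in L$. As the sets $E_g(x)$ are finite, the elements whose gaps contain $x$ form an increasing sequence $g_1,g_2,\dots$, possibly finite or empty. Telescoping the partial products of the $q(g_j)$ gives
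$$
1=\prod_{g:\,x\in I_g}q(g)+\sum_{g:\,x\in I_g}(1-q(g))\,Q(E_g(x)).
$$
Both terms are $T$-invariant functions of $x$, and we integrate them over $L/\langle T\rangle$.

If $X$ has a boundary geodesic, Lemmas \ref{lem:subloops} and \ref{lem:ae} show that the product integrates to $\sum_\eta Q(\eta)\phi(\eta)$. Otherwise this sum is $0$. The product then vanishes almost everywhere as well, by Lemma \ref{lem:ae} applied to a curve of weight less than $1$. The remaining terms are non-negative, so we may unfold their integral:
$$
|\beta|=\sum_\eta Q(\eta)\phi(\eta)+\sum_{H=[g]}(1-q(g))\int_{I_g}Q(E_g(x))\,dx.
$$
By Lemma \ref{lem:parts} with $F=Q$ and monotone convergence,
\begin{equation}\label{eq:onesided}
0\le\int_{I_g}Q(E_g(x))\,dx=Q(D(g))\,\psi(g)-\sum_{h\in\Lambda(g)}(1-q(h))\,Q(D(g,h))\,\omega(g,h).
\end{equation}
Reversing the orientation of $L$ leaves $D(g)$ and $D(g,h)$ unchanged, and replaces $\Lambda(g)$ by the set of all the other elements linked with $g$. The theorem is the average of the two resulting identities.
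\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $q=0$ on $M$ and $q=1$ elsewhere, so that all coefficients are $0$ or $1$. The coefficient of $\phi(\eta)$ is $1$ exactly when $\eta$ is unsupportive, that of $\psi(g)$ exactly when $g$ is maximal, and that of $-\frac12\omega(g,h)$ exactly when the gaps are neighbors. By \eqref{eq:chain}, only the first marked $h_j$ can be a neighbor, so there is at most one at each end of $I_g$. The brackets are positive because $\omega(g,h)<\psi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Lift the point to $o\in\Hyp$, and replace $L/\langle T\rangle$ by the circle of directions at $o$. For $g\ne1$, let $I_g$ be the open angle between the directions to $go$ and to $g^+$. If $o$ is on the axis of $g$, this angle is empty and we discard $g$.

Put $g^+=\infty$. Moving a distance $\eta$ from $o$, at an angle $\psi$ from the upward vertical, divides the height by $\cosh\eta-\sinh\eta\cos\psi$. Since $g$ multiplies heights by $e^\alpha$, we get the formula for $\psi$. It shows that $\psi<\pi/2$ and $1-\cos\psi\le1/\sinh\eta$. So the gaps containing a given direction lie in a half circle, where they can be ordered as before, and only finitely many gaps are longer than a given $\delta>0$. The formula for $\theta$ is the cosine rule in the triangle $o,go,ho$.

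Next, if a ray from $o$ forms the loop $g$ at some $p\ne o$, then its direction is in $I_g$. Indeed, in the normalization of Lemma \ref{lem:loop} the ray runs rightwards along a semicircle $\sigma$. The point $go$ lies on $g\sigma$ before the crossing $gp$, hence strictly under $\sigma$, and it is to the right of $o$. The direction of the ray is thus strictly between the upward vertical and the direction to $go$. It follows that the second part of Lemma \ref{lem:ae} holds, with the same proof.

In place of Lemma \ref{lem:distinct} we use a convention. Enumerate $\Gamma$, and among equal gaps regard the earlier one as longer than, and strictly containing, the later one. Lemma \ref{lem:parts} and the two preceding proofs now apply, with no unfolding needed.
\end{proof}

\section{Further identities and final remarks}\label{sec:final}

\subsection{Two more families}

Instead of stopping at the first marked gap, one can pass over $k$ of them. Let $d(\eta)$ be the number of subloops of $\eta$ in $M$, and let $d(g)$ and $d(g,h)$ count the marked elements of $D(g)$ and $D(g,h)$.

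\begin{theorem}
For $M$ as in Theorem \ref{thm:main} and any integer $k\ge0$,
$$
|\beta|=\sum_{d(\eta)\le k}\phi(\eta)+\sum_{[g]\ \mathrm{marked}}\Big(\mathbf 1_{d(g)=k}\,\psi(g)+\frac12\sum_h\big(\mathbf 1_{d(g,h)=k-1}-\mathbf 1_{d(g,h)=k}\big)\,\omega(g,h)\Big),
$$
where $h$ runs over the marked elements linked with $g$. Each term of the sum over $[g]$ is non-negative and involves at most four overlaps.
\end{theorem}

\begin{proof}
Let $F(E)$ be $1$ if $E$ has exactly $k$ marked elements, and $0$ otherwise. By Lemmas \ref{lem:subloops} and \ref{lem:ae}, almost every $x$ satisfies exactly one of two alternatives. Either it lies in the block of an $\eta$ with $d(\eta)\le k$, or there is a unique marked $g$ with $x\in I_g$ and $F(E_g(x))=1$. Integrate, apply Lemma \ref{lem:parts}, and average over the two orientations. By \eqref{eq:chain}, at most two elements $h$ contribute at each end of $I_g$.
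\end{proof}

When all curves are marked, the first sum is over the orthogeodesics with at most $k$ self-intersections.

On a cusped surface the overlap terms can also be avoided, at the price of an index set that is not canonical. The selection is the one in Vitali's covering theorem.

\begin{proposition}
Suppose that all boundary elements are cusps and that $M\ne\emptyset$. There is a set $V$ of marked half-pants such that, at every point of Teichm\"uller space,
$$
\sum_{H\in V}e^{-(\alpha+\eta)/2}=2.
$$
\end{proposition}

\begin{proof}
Fix a metric $X_0$ and list the marked half-pants in order of non-increasing $\psi$. Put a half-pants in $V$ if its gaps avoid the gaps of those already chosen. Since $\psi\le1$, the $T$-translates of one gap are disjoint, so all chosen gaps are disjoint. Every marked gap $I$ meets a chosen gap at least as long. It therefore meets an interval $I'$ of length $|I|$ that lies in a chosen gap.

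For another metric $X$, the equivariant boundary map $\Phi:\R\to\R$ carries gaps to gaps. It is the boundary map of a quasiconformal map, so it sends intersecting intervals of equal length to intervals of uniformly comparable lengths \cite{BA}. By Lemmas \ref{lem:measure} and \ref{lem:ae}, almost every point lies in arbitrarily short marked gaps $\Phi(I)$. Because of the intervals $\Phi(I')$, such a point is not a Lebesgue density point of the complement of the chosen gaps. That complement has measure $0$.
\end{proof}

\subsection{Comparison with earlier identities}

\noindent{\it Coherent markings}

\begin{proof}[Proof of Theorem \ref{thm:coherent} (i)]
By Lemma \ref{lem:subloops}, the block of an unsupportive orthogeodesic avoids every marked gap. Suppose that two regular gaps meet. Neither contains the block of the other, and by Lemma \ref{lem:headon} and coherence they do not meet head-on. So their blocks are on the same side, and must coincide. Both gaps are peripheral, so they are equal. The intervals measured by $S(M)$ are thus disjoint, and $S(M)\le|\beta|$.

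Every marked gap lies in a maximal one, because $D(g)$ is finite. If all maximal gaps are regular, disjointness shows that the regular gaps are exactly the maximal ones and that there are no neighbors. Theorem \ref{thm:main} then reads $S(M)=|\beta|$.

Now let $I_g$ be maximal but not regular, say with its block on the left. Let $I_h$ be a regular gap that meets it. The block $hJ$ avoids $I_g$, and $I_h$ does not contain $I_g$. If $hJ$ were on the right of $I_h$, the two gaps would therefore meet head-on. So $hJ$ is on the left, and $I_h\cap I_g$ is a proper initial segment of $I_g$. By disjointness there is at most one such $h$. A final segment of $I_g$ is then missed by all the intervals measured by $S(M)$, and $S(M)<|\beta|$.
\end{proof}

The thrice punctured sphere is $\Hyp/\Gamma(2)$, with $J=\{\infty\}$ and $Tz=z+2$. The stabilizer of a reduced fraction $r/s$ is generated by
$$
u=\begin{pmatrix}1+2rs&-2r^2\\2s^2&1-2rs\end{pmatrix},\qquad\text{and}\qquad u^{\pm1}\infty=\frac rs\pm\frac1{2s^2}.
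$$
The gaps of $u$ and $u^{-1}$ are the two halves of the shadow of a Ford circle:
$$
I^+(r/s)=\Big(\frac rs,\ \frac rs+\frac1{2s^2}\Big),\qquad I^-(r/s)=\Big(\frac rs-\frac1{2s^2},\ \frac rs\Big).
$$
The sign records the orientation of the curve. The cusp it surrounds is $\beta$ if $s$ is even, $\alpha$ if $r$ is even, and the third cusp if both are odd.

\begin{proof}[Proof of Theorem \ref{thm:coherent} (ii)]
The marked gaps are the $I^\pm(r/s)$ with $rs$ even, and $\phi=0$. We look for the marked $g$ such that $g\infty$ lies in no marked gap. Using $T$ and the symmetry $x\mapsto-x$, we may assume that $0<g\infty<1$.

Since $\frac1{2n^2}+\frac1{2(n+1)^2}>\frac1{n(n+1)}$, the marked gaps $I^\pm(\frac{n-1}n)$ with $n\ge1$ cover all of $(0,1)$ except the points $\frac{n-1}n$. So the reduced fraction $g\infty=(2rs\pm1)/(2s^2)$ satisfies $2rs\pm1=2s^2-1$. This forces $s=1$ and $r\in\{0,1\}$, and $r=1$ is not marked. The regular half-pants are therefore those with gaps $(0,\frac12)$ and $(-\frac12,0)$, and $S(M)=1$.
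\end{proof}

This example locates the problem in \cite[Section 3]{Par}. It is claimed there that when the orthogeodesic of a gap has a marked subloop, the whole gap lies in the gap of the first such subloop. However, $I^+(\frac12)=(\frac12,\frac58)$ lies in no other marked gap, although its block $\frac58$ lies in $I^-(\frac23)=(\frac{11}{18},\frac23)$.

\begin{proof}[Proof of Theorem \ref{thm:coherent} (iii)]
By (i), it suffices to find a maximal gap whose block lies in a marked gap. We begin with $\Gamma(2)$. There a gap $I^\pm(r/s)$ can strictly contain only those with larger denominator, so the following checks are finite.
\begin{itemize}
\item[(a)] The gap $I^+(\frac58)$ lies in no other $I^\pm(r/s)$ with $s$ even. Its block $\frac{81}{128}=\frac{19}{30}-\frac1{1920}$ lies in $I^-(\frac{19}{30})$.
\item[(b)] The only other $I^\pm(r/s)$ containing $I^+(-\frac25)$ are $I^-(0)$ and $I^+(-\frac12)$. Its block $-\frac{19}{50}=-\frac8{21}+\frac1{1050}$ lies in $I^+(-\frac8{21})$.
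\end{itemize}

For general $X$, take a geodesic pair of pants $P$ with embedded interior that has $\beta$ as a cuff. If $M=\{\alpha\}$, choose $P$ with $\alpha$ as a second cuff. Let $\Gamma_P\ni T$ be its fundamental group. Identify $\Gamma_P$ with $\Gamma(2)$ by a homeomorphism, so that $\beta$ corresponds to $\infty$ and $\alpha$ to the gaps $I^+(r/s)$ with $r$ even. Collapsing the complementary intervals of the limit set of $\Gamma_P$ gives an equivariant monotone map to the circle of $\Gamma(2)$. Consequently, for $f,g\in\Gamma_P\cap G$, an inclusion $I_g\subset I_f$ on $X$ implies the same inclusion for $\Gamma(2)$. Likewise, $g\infty\in I_f$ for $\Gamma(2)$ implies $gJ\subset I_f$ on $X$.

Suppose that $g\in\Gamma_P\cap G$ and that $I_g\subset I_f$ for some $f\in G$. The gap $I_g$ contains a block $hJ$ with $h\in\Gamma_P$, since the orbit of $\infty$ under $\Gamma(2)$ is dense. By Lemma \ref{lem:subloops}, $f$ corresponds to a subloop of $\eta_h$. This orthogeodesic lies in $P$, so $f\in\Gamma_P$.

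A marked element of $\Gamma_P$ goes once around a cuff of $P$. If $M=\{\beta^{\pm1}\}$, that cuff is $\beta$, and (a) provides the required gap. If $M=\{\alpha\}$, the two larger gaps in (b) belong to $\alpha^{-1}$ and to $\beta^{\pm1}$. They are not marked, and (b) provides the required gap.
\end{proof}

\noindent{\it The Basmajian and McShane identities}

\smallskip
For $M=\emptyset$, that is for $q=1$, only the first sum survives, and we have the Basmajian identity.

Let $M$ consist of all primitive simple curves. The unsupportive orthogeodesics are the simple ones, and the regular half-pants are the halves of embedded pairs of pants. As explained in \cite[Section 4.2]{Par}, the identities of \cite{McS,Mir,TWZ} say that $S(M)=|\beta|$. By Theorem \ref{thm:coherent} (i), they agree term by term with Theorem \ref{thm:main}.

Marking all curves, that is taking $q=0$, gives the same terms. Indeed, every gap avoids the blocks of simple orthogeodesics, so it meets the gap of an embedded half-pants. One end of the latter is in such a block, and the other is the end of a simple geodesic issuing from an endpoint of $J$. By Lemmas \ref{lem:subloops} and \ref{lem:loop}, neither end lies in any gap. The first gap is thus contained in the second.

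\medskip
\noindent{\it Final remarks}

\smallskip
The sums over half-pants converge as written, with each $\psi$ grouped with its overlaps. We make no claim about the convergence of the two parts separately. Also, Theorem \ref{thm:closed} decomposes a single fiber of the unit tangent bundle. It does not provide the analogue of the Luo--Tan identity \cite{LT} suggested at the end of \cite{Par}, which would call for a decomposition of the whole bundle with a topological index set.

\begin{thebibliography}{99}

\bibitem{Bas} Basmajian, Ara. The orthogonal spectrum of a hyperbolic manifold. Amer. J. Math. 115 (1993), 1139--1159.

\bibitem{BPT} Basmajian, Ara, Parlier, Hugo and Tan, Ser Peow. Prime orthogeodesics, concave cores and families of identities on hyperbolic surfaces. arXiv:2006.04872.

\bibitem{BA} Beurling, Arne and Ahlfors, Lars. The boundary correspondence under quasiconformal mappings. Acta Math. 96 (1956), 125--142.

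\bibitem{BS} Bowditch, Brian H. and Sakuma, Makoto. The action of the mapping class group on the space of geodesic rays of a punctured hyperbolic surface. arXiv:1608.03009.

\bibitem{Bus} Buser, Peter. Geometry and spectra of compact Riemann surfaces. Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{Hua} Huang, Yi. A McShane-type identity for closed surfaces. arXiv:1203.3860.

\bibitem{LM} Labourie, Fran\c{c}ois and McShane, Greg. Cross ratios and identities for higher Teichm\"uller-Thurston theory. Duke Math. J. 149 (2009), 279--345.

\bibitem{LT} Luo, Feng and Tan, Ser Peow. A dilogarithm identity on moduli spaces of curves. J. Differential Geom. 97 (2014), 255--274.

\bibitem{McS} McShane, Greg. Simple geodesics and a series constant over Teichm\"uller space. Invent. Math. 132 (1998), 607--632.

\bibitem{Mir} Mirzakhani, Maryam. Simple geodesics and Weil-Petersson volumes of moduli spaces of bordered Riemann surfaces. Invent. Math. 167 (2007), 179--222.

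\bibitem{Nic} Nicholls, Peter J. The ergodic theory of discrete groups. London Math. Soc. Lecture Note Series 143, Cambridge University Press, 1989.

\bibitem{Par} Parlier, Hugo. Geodesic and orthogeodesic identities on hyperbolic surfaces. arXiv:2004.09078.

\bibitem{TWZ} Tan, Ser Peow, Wong, Yan Loi and Zhang, Ying. Generalizations of McShane's identity to hyperbolic cone-surfaces. J. Differential Geom. 72 (2006), 73--112.

\end{thebibliography}
\end{document}
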